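\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\dv}{div}

\title{Geometric dimension growth via linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible projective variety of dimension $m$ and degree
$d\geq 2$ over $\CC(t)$. Buggenhout, Hendel and Vermeulen proved that the space
$X(b)$ of rational points of height less than $b$ has dimension at most $mb$,
and that for $d\geq 6$ it has $O(d^7)$ irreducible components of this
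dimension.

We give short proofs of both results. The dimension bound follows from the
existence of a single linear section of $X$ without rational points, which is
supplied by Bertini's theorem. A comparison of two derivations on a curve then
shows that there is at most one component of dimension $mb$ whenever $d\geq 3$.
Neither the determinant method nor the theorems of Siegel and Mordell over
function fields are needed.
\end{abstract}

\maketitle

\section{Introduction}

The dimension growth conjecture predicts that an irreducible variety
$X\subset\PP^n_\QQ$ of degree $d\geq 2$ has
$O_{n,d,\varepsilon}(B^{\dim X+\varepsilon})$ rational points of height at most
$B$. For $d\neq 3$ this was established in work of Heath-Brown~\cite{HB},
Browning--Heath-Brown--Salberger~\cite{BHS} and Salberger~\cite{Sal}, largely
through the determinant method. A proof for $d=3$ has recently been announced by
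Huang--Liu~\cite{HL}.

Over $K=\CC(t)$, points of bounded height move in algebraic families, and
counting them is replaced by computing a dimension. For $X\subset\PP^n_K$ and an
integer $b\geq 1$, put
\[
X(b)=\{(x_0:\ldots:x_n)\in X(K) : x_i\in\CC[t],\ \deg x_i<b\text{ for all }i\}.
\]
For affine $Y\subset\AA^N_K$, let $Y(b)$ be the set of points of $Y$ whose
coordinates are polynomials of degree less than $b$.
Cluckers--Comte--Loeser~\cite{CCL} bounded the dimension of such sets in the
affine case. Buggenhout--Hendel--Vermeulen~\cite{BHV} then proved the analogue of
dimension growth, together with a bound for the number of largest components,
which plays the role of the implied constant. The purpose of this paper is to
give simpler proofs of these two theorems, in a sharper form.

\subsection{Main results}

The first assertion of the following theorem is~\cite[Theorem 1]{BHV}.

\begin{maintheorem}\label{thm:dim}
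Let $X\subset\PP^n_K$ be an irreducible projective variety of dimension $m$ and
degree $d\geq 2$, and let $b\geq 1$. Then
\[
\dim X(b)\leq mb.
\]
If $X$ is not defined over $\CC$, then $\dim X(b)\leq mb-1$.
\end{maintheorem}

For $d\geq 6$, it is shown in~\cite[Theorem 2]{BHV} that $X(b)$ has $O(d^7)$
irreducible components of dimension $mb$, and $O(d^4)$ once $b\geq 7$. Our
second result replaces both bounds by $1$.

\begin{maintheorem}\label{thm:comp}
Let $X\subset\PP^n_K$ be an irreducible projective variety of dimension $m$ and
degree $d\geq 3$, and let $b\geq 1$. Then $X(b)$ has at most one irreducible
component of dimension $mb$.
\end{maintheorem}

Both theorems are sharp, and for $d=2$ the number of such components can be
unbounded in $b$; see Section~\ref{sec:examples}.

In~\cite{BHV}, the dimension bound is reduced by projections and induction to
integral points on plane curves. These are treated genus by genus, using the
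Manin--Grauert theorem, Mason's version of Siegel's theorem, and Pell equations.
The bound on components is reduced to surfaces, where it requires a geometric
determinant method and a study of rulings by lines and conics. We know of no
other proofs in this generality.

Our proof of Theorem~\ref{thm:dim} is easiest to see when $X$ is a curve over
$\CC$. Choose complex linear forms $\ell_0,\ell_1$ with no common zero on $X$.
The map $\ell_1/\ell_0\colon X\to\PP^1$ has degree $d\geq 2$, so it has no
section. In other words, $\ell_1-t\ell_0$ has no zero on $X(K)$. On tuples of
polynomials of degree less than $b$, the vanishing of this form amounts to $b+1$
linear equations. A projective algebraic set on which $b+1$ linear equations have
no solution has dimension at most $b$, as required. In general one only has to
add $m-1$ complex linear forms, each of which costs $b$ equations.

For Theorem~\ref{thm:comp} we slice the affine cone of $X$ into curves and apply
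the following proposition.

\begin{proposition}\label{prop:curve}
Let $C\subset\AA^N_K$ be a geometrically irreducible curve with at least three
geometric points at infinity, and let $b\geq 1$. Then $C(b)$ contains at most one
closed irreducible curve. In particular $\dim C(b)\leq 1$.
\end{proposition}

The proof is the same in every genus. A curve in $C(b)$ determines an extension
of $d/dt$ to a finite cover of $C$. Two such extensions differ by a vector field
vanishing at infinity, and this field must be zero for degree reasons.

The techniques have classical sources. Expanding in powers of $t$ and applying
the projective dimension theorem is the argument of Tsen and Lang~\cite{Lang}.
They use it to produce rational points, whereas we start from the absence of
rational points and deduce a dimension bound. The use of Bertini's theorem as a
form of Hilbert irreducibility over $\CC(t)$ is standard. Lifting $d/dt$ along a
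family of sections is an idea from the circle of proofs of the Mordell conjecture
over function fields; see Grauert~\cite{Gra}, Samuel~\cite{Sam} and
Buium~\cite{Bui}. Slicing the affine cone into curves by constant linear forms
follows~\cite{CDHNV,BHV}, where it is done one hyperplane at a time. No result
of~\cite{BHV} is used below. We do not revisit the finer estimates for curves and
surfaces in~\cite[Theorems 3--5]{BHV}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, recalls Bertini's theorem and a trivial
bound, and gives examples. Section~\ref{sec:linear} constructs the linear section
needed for Theorem~\ref{thm:dim}, and Section~\ref{sec:curves} proves
Proposition~\ref{prop:curve}. These two sections are independent of each other.
The main theorems are deduced in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}\label{sec:notation}

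Throughout, $K=\CC(t)$. Varieties are reduced, and irreducibility refers to the
ground field unless we say otherwise. The empty set has dimension $-\infty$. A
linear form or linear map is \emph{constant} if its coefficients lie in $\CC$.

Let $Y\subset\AA^N_K$ be a closed subvariety. We write $\overline Y$ for its
closure in $\PP^N_K$, and $Y_\infty$ for the intersection of $\overline Y$ with
the hyperplane at infinity, with its reduced structure. Taking coefficients
identifies $\AA^N_K(b)$ with $\CC^{Nb}$. Expanding the equations of $Y$ in powers
of $t$ shows that $Y(b)$ is Zariski closed in this space.

Now let $Y\subset\AA^{n+1}_K$ be the affine cone of a projective variety $X$.
Then $Y(b)$ is a closed cone, and so it defines a projective algebraic set
\[
\PP Y(b)\subset\PP^{(n+1)b-1}_\CC .
\]
A point of $X(b)$ has coprime polynomial coordinates, unique up to $\CC^\times$,
and its \emph{height} is their largest degree. As in~\cite{BHV}, we use these
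coordinates to regard $X(b)$ as a subset of $\PP Y(b)$. This subset is
constructible, and its dimension and irreducible components are taken in the
induced Zariski topology. Our upper bounds will be proved for all of $\PP Y(b)$.

\subsection{Bertini's theorem}

A property holds for a \emph{general} tuple of linear forms over a field $k$ if it
holds at all $k$-points of a dense open subset of the affine space of such tuples.
A nonzero polynomial over $K$ does not vanish at a general complex point, as one
sees by clearing denominators and expanding in $t$. Hence a property of general
tuples over $K$ also holds for general constant tuples.

We use Bertini's theorem in the following form; see~\cite[\S6]{Jou}, and
also~\cite[Theorem 3.3.1]{Laz} for the second part.

\begin{theorem}[Bertini]\label{thm:bertini}
Let $k$ be a field of characteristic zero, and let $L\subset\PP^n_k$ be the common
zero locus of $r$ general linear forms.
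\begin{enumerate}
\item If $V\subset\PP^n_k$ is a closed subvariety of pure dimension $m\geq r$ and
degree $d$, then $V\cap L$ is geometrically reduced, of pure dimension $m-r$ and
degree $d$.
\item If $V$ is a geometrically irreducible variety and $f\colon V\to\PP^n_k$ is a
morphism with $\dim\overline{f(V)}>r$, then $f^{-1}(L)$ is geometrically
irreducible.
\end{enumerate}
\end{theorem}

\subsection{A trivial bound}

The next lemma is well known, see~\cite[Lemma 5.1.1]{CCL}. It is needed only for
Theorem~\ref{thm:comp}.

\begin{lemma}\label{lem:trivial}
If $Y\subset\AA^N_K$ is a closed subvariety of dimension at most $r$, then
$\dim Y(b)\leq rb$.
\end{lemma}

\begin{proof}
Since $\dim Y_\infty<r$, there are $r$ constant linear forms with no common zero on
$Y_\infty$. They define a map $Y\to\AA^r_K$ whose fibres have no points at infinity,
and are therefore finite. Thus the induced map $Y(b)\to\CC^{rb}$ has finite fibres.
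\end{proof}

\subsection{Examples}\label{sec:examples}

The first example shows that both bounds in Theorem~\ref{thm:dim} are attained, and
hence that the component in Theorem~\ref{thm:comp} can occur.

\begin{example}
Let $m\geq 2$, and let $X\subset\PP^{m+1}_K$ be defined by an irreducible complex
form $f(x_0,x_1,x_2)$ of degree $d\geq 2$. Consider the tuples
\[
(pa_0,\,pa_1,\,pa_2,\,x_3,\ldots,x_{m+1}),
\]
where $a\in\CC^3$ satisfies $f(a)=0$, and $p$ and the $x_i$ are polynomials of degree
less than $b$. They form a family of dimension $(b+1)+(m-1)b$ whose general member is
coprime, so $\dim X(b)\geq mb$.

The hypersurface $X'\subset\PP^{m+1}_K$ given by $x_0^d=tx_1^{d-1}x_2$ is not defined
over $\CC$. It contains the linear space $x_0=x_1=0$, so $\dim X'(b)\geq mb-1$.
\end{example}

The second example shows that Theorem~\ref{thm:comp} fails for quadrics.

\begin{example}
Let $X=\PP^1\times\PP^1\subset\PP^3$ be the Segre quadric. The height of a point
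$(u,v)$ is the sum of the heights of $u$ and $v$. For $0\leq i<b$, the points for
which $u$ has height $i$ and $v$ has height $b-1-i$ form an irreducible constructible
set of dimension $2b$. These sets are disjoint, so they give $b$ components of $X(b)$
of dimension $2b$.
\end{example}

\section{Linear sections without rational points}\label{sec:linear}

In this section we construct the linear forms used to prove Theorem~\ref{thm:dim}.

\begin{proposition}\label{prop:section}
Let $X\subset\PP^n_K$ be an irreducible projective variety of dimension $m\geq 1$ and
degree $d\geq 2$. There are constant linear forms
$\lambda_1,\ldots,\lambda_{m-1},\ell_0,\ell_1$ such that
\[
\lambda_1,\ \ldots,\ \lambda_{m-1},\ \ell_1-t\ell_0
\]
have no common zero on $X(K)$. If $X$ is not defined over $\CC$, one can take
$\ell_0=0$.
\end{proposition}

\begin{proof}
Let $\cX\subset\AA^1_\CC\times\PP^n_\CC$ be the closure of $X$. It is an irreducible
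complex variety of dimension $m+1$, whose generic fibre over $\AA^1_\CC$ is $X$. Let
$W$ be the closure of its image in $\PP^n_\CC$. Since $\cX\subset\AA^1_\CC\times W$,
the dimension of $W$ is $m+1$ or $m$.

Suppose that $\dim W=m+1$. Let $L\subset\PP^n_\CC$ be cut out by $m$ general constant
forms $\lambda_1,\ldots,\lambda_{m-1},\ell_1$. By Theorem~\ref{thm:bertini}(1), the
scheme $X\cap L_K$ consists of $d$ distinct geometric points. It is the generic fibre
of $\cX\cap(\AA^1_\CC\times L)$, which is irreducible by
Theorem~\ref{thm:bertini}(2). Hence $X\cap L_K$ is a single closed point of degree
$d\geq 2$, and it has no $K$-point. So we can take $\ell_0=0$.

Suppose that $\dim W=m$. Then $\cX=\AA^1_\CC\times W$, so $X=W_K$ is defined over
$\CC$. By Theorem~\ref{thm:bertini}, general constant forms
$\lambda_1,\ldots,\lambda_{m-1}$ cut $W$ in an irreducible complex curve $C$ of degree
$d$. Choose constant forms $\ell_0,\ell_1$ with no common zero on $C$. Then
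$\ell_1/\ell_0\colon C\to\PP^1$ has degree $d$. A point of $C(K)$ with
$\ell_1=t\ell_0$ would be a rational section of this map. No such section exists,
because $C$ is irreducible and $d\geq 2$.
\end{proof}

\section{Integral points on curves}\label{sec:curves}

We now prove Proposition~\ref{prop:curve}. We first record how differentiation in $t$
affects valuations.

\begin{lemma}\label{lem:val}
Let $k$ be the function field of a complex curve, and let $\partial$ be the derivation
of $k(t)$ with $\partial k=0$ and $\partial t=1$. Let $v$ be a discrete valuation of
$k(t)$ which is trivial on $K$, and let $f\in k(t)^\times$.
\begin{enumerate}
\item If $v(f)\geq 0$, then $v(\partial f)\geq 0$.
\item If $v$ is negative on some element of $k[t]$, then $v(\partial f)\geq v(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is trivial on $k$, then $v\geq 0$ on $k[t]$, so (2) is vacuous. The valuation
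ring is a localization of $k[t]$, and (1) follows from the quotient rule.

Otherwise $v$ restricts to a place of $k$, with residue field $\CC$. We claim that
\[
v\Big(\sum_j a_jt^j\Big)=\min_j v(a_j)\qquad(a_j\in k).
\]
After scaling, we may assume that the minimum is $0$. Write $a_j=c_j+a_j'$ with
$c_j\in\CC$ and $v(a_j')>0$. Then $\sum c_jt^j$ lies in $K^\times$ and has valuation
$0$, while $\sum a_j't^j$ has positive valuation. This proves the claim. It follows
that $v(\partial p)\geq v(p)$ for all $p\in k[t]$. Writing $f=p/q$ with $p,q\in k[t]$,
we get $v(\partial f/f)=v(\partial p/p-\partial q/q)\geq 0$, which gives both
assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let $F=K(C)$, and let $x\in F^N$ be the tuple of coordinate functions. Let $B_1,B_2$
be closed irreducible curves in $C(b)$, with function fields $k_1,k_2$ over $\CC$. We
must show that $B_1=B_2$.

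Let $a_{ij}\in k_i^N$ be the coefficient of $t^j$, viewed as a tuple of functions on
$B_i$. The point $\sum_j a_{ij}t^j$ satisfies the equations of $C$, so it defines a
$K$-algebra homomorphism $K[C]\to k_i(t)$. This map is injective, since an element of
its kernel vanishes on the infinite set $B_i\subset C(K)$. Thus $k_1(t)$ and $k_2(t)$
are finite extensions of $F$. Embed them over $F$ into a common finite extension $E$.
In $E^N$ we then have
\begin{equation}\label{eq:x}
x=\sum_{j<b}a_{1j}t^j=\sum_{j<b}a_{2j}t^j .
\end{equation}
The derivation of $k_i(t)$ which kills $k_i$ and sends $t$ to $1$ extends uniquely to
a derivation $\partial_i$ of $E$. The difference $\delta=\partial_1-\partial_2$
kills $K$.

We claim that $\delta=0$. Fix $u\in F$ transcendental over $K$. Since $E/K(u)$ is
finite and separable, it suffices to show that $\delta u=0$. Suppose otherwise. Let
$\varphi\colon\Gamma\to\widetilde C$ be the map of smooth projective curves over $K$
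corresponding to $E/F$. Let $g$ be the genus of $\widetilde C$, and let $D$ be the
reduced divisor on $\widetilde C$ where some coordinate of $x$ has a pole. By
hypothesis $\deg D\geq 3$.

Take a closed point of $\Gamma$, with valuation $w$ and image $P\in\widetilde C$, and
let $\pi\in F$ be a uniformizer at $P$. We apply Lemma~\ref{lem:val} to the
restrictions of $w$ to $k_1(t)$ and $k_2(t)$. Part (1) gives $w(\delta\pi)\geq 0$. If
$P\in D$, then~\eqref{eq:x} shows that part (2) applies to both fields, and so
$w(\delta\pi)\geq w(\pi)$. Now
\[
\delta u=\frac{du}{d\pi}\,\delta\pi ,
\]
and the order of $du/d\pi$ at $P$ is by definition the order of the differential $du$.
Therefore
\[
\dv(\delta u)\geq\varphi^*\big(\dv(du)+D\big).
\]
The left side has degree $0$, whereas the right side has degree
\[
[E:F]\,(2g-2+\deg D)>0 .
\]
This contradiction proves the claim.

So $\partial_1=\partial_2$, and this derivation kills all the $a_{1j}$ and all the
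$a_{2j}$. If $j$ were the largest index with $a_{1j}\neq a_{2j}$, then differentiating
\eqref{eq:x} $j$ times would give $j!\,a_{1j}=j!\,a_{2j}$, which is absurd. Hence
$a_{1j}=a_{2j}$ for all $j$. The ideal of $B_i\subset\CC^{Nb}$ consists of the complex
polynomials vanishing at $(a_{ij})_j$, so $B_1=B_2$.

Finally, $\dim C(b)\leq 1$ because a variety of dimension at least $2$ contains
infinitely many curves.
\end{proof}

\section{Geometric dimension growth}\label{sec:growth}

\subsection{Affine varieties}

Theorem~\ref{thm:comp} will follow from an affine statement, which also
contains~\cite[Theorem 5.1]{BHV}.

\begin{theorem}\label{thm:affine}
Let $Y\subset\AA^N_K$ be an irreducible closed subvariety of dimension $m+1$ with
$\deg Y_\infty\geq 3$, and let $b\geq 1$. Then $\dim Y(b)\leq mb+1$, and $Y(b)$ has
at most one irreducible component of dimension $mb+1$.
\end{theorem}

\begin{proof}
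If $Y$ is not geometrically irreducible, then every $K$-point lies on all of its
conjugate components, and hence in its singular locus. Lemma~\ref{lem:trivial} then
gives $\dim Y(b)\leq mb$. So assume that $Y$ is geometrically irreducible.

For a linear map $\rho\colon\AA^N\to\AA^m$ and $c\in K^m$, put
$Y_c=Y\cap\rho^{-1}(c)$. Apply Theorem~\ref{thm:bertini} to $\overline Y$ and to
$Y_\infty$, with $r=m$. It shows that for $(\rho,c)$ in a dense open set, $Y_c$ is a
geometrically irreducible curve with $\deg Y_\infty\geq 3$ geometric points at
infinity. We can therefore fix a constant $\rho$ and a dense open set
$U\subset\AA^m_K$ such that Proposition~\ref{prop:curve} applies to $Y_c$ for all
$c\in U(K)$. The set $Y'=Y\setminus\rho^{-1}(U)$ is a proper closed subset of $Y$, so
$\dim Y'(b)\leq mb$ by Lemma~\ref{lem:trivial}.

Since $\rho$ is constant, it induces a morphism
\[
\rho_b\colon Y(b)\to\AA^m_K(b)=\CC^{mb},
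\]
whose fibre over $c$ is $Y_c(b)$. Let $Z$ be an irreducible component of $Y(b)$ of
dimension at least $mb+1$. Then $Z\setminus Y'(b)$ is dense and open in $Z$, and on
this set the fibres of $\rho_b$ have dimension at most $1$, by
Proposition~\ref{prop:curve}. Hence $\dim Z=mb+1$, and $Z\setminus Y'(b)$ dominates
$\CC^{mb}$. In particular, a general $c\in\CC^{mb}$ lies in $U(K)$, and
$Z\cap Y_c(b)$ contains a closed irreducible curve.

Suppose that $Z_1\neq Z_2$ are two such components. Then $\dim(Z_1\cap Z_2)\leq mb$,
so $Z_1\cap Z_2\cap Y_c(b)$ is finite for general $c$. Thus $Z_1$ and $Z_2$ give two
different curves in $Y_c(b)$, contradicting Proposition~\ref{prop:curve}.
\end{proof}

\subsection{Proofs of the main results}

Let $Y\subset\AA^{n+1}_K$ be the affine cone of $X$, and recall from
Section~\ref{sec:notation} that $X(b)\subset\PP Y(b)$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
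If $m=0$, then $X$ is a closed point of degree $d\geq 2$ and $X(b)$ is empty. Otherwise
take the forms of Proposition~\ref{prop:section}. For $x\in\AA^{n+1}_K(b)$, each
$\lambda_i(x)$ is a polynomial of degree less than $b$, and $\ell_1(x)-t\ell_0(x)$ has
degree at most $b$. So the conditions
\[
\lambda_1(x)=\dots=\lambda_{m-1}(x)=\ell_1(x)-t\ell_0(x)=0
\]
amount to $(m-1)b+(b+1)=mb+1$ homogeneous linear equations in the coefficients of $x$.
They have no solution on $\PP Y(b)$, since a solution would give a common zero of the
forms on $X(K)$. But any $r$ linear forms have a common zero on a projective algebraic
set of dimension at least $r$~\cite[Theorem I.7.2]{Har}. Therefore
\[
\dim X(b)\leq\dim\PP Y(b)\leq mb .
\]
If $X$ is not defined over $\CC$, we take $\ell_0=0$. There are then only $mb$
equations, and the bound becomes $mb-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
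The cone $Y$ is irreducible of dimension $m+1$, and $Y_\infty=X$ has degree $d\geq 3$.
By Theorem~\ref{thm:affine}, the set $\PP Y(b)$ has dimension at most $mb$ and has at
most one irreducible component of that dimension. Distinct components of $X(b)$ of
dimension $mb$ have distinct closures, and these closures are components of
$\PP Y(b)$. Hence there is at most one.
\end{proof}

\begin{thebibliography}{CDHNV}

\bibitem[BHS]{BHS}
T.~D. Browning, D.~R. Heath-Brown and P.~Salberger,
\emph{Counting rational points on algebraic varieties},
Duke Math. J. \textbf{132} (2006), 545--578.

\bibitem[BHV]{BHV}
T.~Buggenhout, Y.~I. Hendel and F.~Vermeulen,
\emph{A geometric determinant method and geometric dimension growth},
preprint (2025), arXiv:2506.11624.

\bibitem[Bui]{Bui}
A.~Buium,
\emph{Differential function fields and moduli of algebraic varieties},
Lecture Notes in Math. 1226, Springer, 1986.

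\bibitem[CCL]{CCL}
R.~Cluckers, G.~Comte and F.~Loeser,
\emph{Non-archimedean Yomdin--Gromov parametrizations and points of bounded height},
Forum Math. Pi \textbf{3} (2015), e5.

\bibitem[CDHNV]{CDHNV}
R.~Cluckers, P.~D\`ebes, Y.~I. Hendel, K.~H. Nguyen and F.~Vermeulen,
\emph{Improvements on dimension growth results and effective Hilbert's irreducibility
theorem}, Forum Math. Sigma; arXiv:2311.16871.

\bibitem[Gra]{Gra}
H.~Grauert,
\emph{Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und
Funktionenk\"orper}, Publ. Math. IH\'ES \textbf{25} (1965), 131--149.

\bibitem[Har]{Har}
R.~Hartshorne,
\emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[HB]{HB}
D.~R. Heath-Brown,
\emph{The density of rational points on curves and surfaces},
Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[HL]{HL}
J.~Huang and C.~Liu,
\emph{The dimension growth conjecture in degree three},
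preprint (2026), arXiv:2612.12301.

\bibitem[Jou]{Jou}
J.-P. Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Lan]{Lang}
S.~Lang,
\emph{On quasi algebraic closure},
Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem[Laz]{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I},
Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem[Sal]{Sal}
P.~Salberger,
\emph{Counting rational points on projective varieties},
Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem[Sam]{Sam}
P.~Samuel,
\emph{Lectures on old and new results on algebraic curves},
Tata Institute of Fundamental Research, 1966.

\end{thebibliography}

\end{document}
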